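\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ty}[1]{\mathrm{#1}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Miy}{Miy}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Miyamoto groups and the Burnside problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether finitely many axes of a Majorana algebra always generate a finite Miyamoto group, and we prove that the only possible obstruction has exponent~$5$. If the group is infinite, then the algebra contains infinitely many axes, any two of which generate the Norton--Sakuma algebra $\ty{5A}$.

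In particular, the Miyamoto group and the universal Miyamoto group of a finitely generated Majorana algebra without $\ty{5A}$-subalgebras are finite. There is no restriction on the number of generators or on the dimension. For groups with a Majorana representation, this extends the local finiteness of $3$-transposition groups to products of order $4$ and $6$. The case $\ty{5A}$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

The Monster group acts on the Griess algebra \cite{Gri82}, and each of its $2A$-involutions can be read off from the eigenspaces of an idempotent. Masahiko Miyamoto explained these involutions through vertex operator algebras \cite{Miy96}, and Shinya Sakuma proved that a product of two of them has order at most~$6$ \cite{Sak07}. Alexander Ivanov turned the properties behind this result into the axioms of \textit{Majorana algebras} \cite{Iva09}. In such an algebra, two axes generate one of eight \textit{Norton--Sakuma algebras} \cite{IPSS10}.

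Majorana algebras are the model for axial algebras \cite{HRS15a} and for the \textit{decomposition algebras} of Tom De Medts, Simon Peacock, Sergey Shpectorov and Michiel Van Couwenberghe \cite{DPSV20}. The latter paper attaches two groups to such an algebra, the \textit{Miyamoto group} and a central extension of it, the \textit{universal Miyamoto group}. If the axioms are to account for finite groups like the Monster, then a basic question is whether they force these groups to be finite. Since Sakuma's theorem bounds the orders of products, this is a problem of Burnside type: \textit{is the Miyamoto group of a finitely generated Majorana algebra finite?}

In finite dimension the answer is yes, because the axes are unit vectors with mutual inner products at most $\frac18$; see \cite{GMMS25} for a much more general statement. However, finite dimension is not among the axioms. Without it, the main tool has been the theorem of Hans Cuypers and Jonathan Hall that $3$-transposition groups are locally finite \cite{CH95}, which is also the source of the finiteness results for algebras of Jordan type in \cite{HRS15b}. Once products of order $4$ or $6$ are allowed, the earlier results that we know of concern three generators \cite{KMS22,AM23}. To our knowledge, it is open even whether every $4$-transposition group is locally finite. We refer to \cite{GS26} for the current state of the subject.

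We answer the question for any number of generators, up to one of the eight Norton--Sakuma algebras (Theorem~\ref{thm:main}):
\begin{quote}
\textit{If the Miyamoto group of a finitely generated Majorana algebra is infinite, then there are infinitely many axes which pairwise generate $\ty{5A}$.}
\end{quote}
Thus products of order $2$, $3$, $4$ and $6$, in any mixture, always lead to a finite group. We do not settle order~$5$. These are also the exponents for which the classical Burnside problem has a positive answer, and the first exponent for which it does not yield to the classical methods. Our proof does not use those results, nor the classification of finite simple groups, nor the so-called $\ty{2A}$-axiom.

\smallskip

Section~\ref{se:maj} collects the facts that we need about Majorana algebras and groups.

In section~\ref{se:limits}, we study \textit{weak limits} of axes in the Hilbert space completion of the algebra. An infinite Miyamoto group gives rise to a \textit{generic limit}, whose length singles out a generic type for pairs of axes. Finite generation enters through Bernard Host's idempotent theorem \cite{Hos86}. The use of partial isometries is modelled on a phenomenon known from oligomorphic groups \cite{BIT18}.

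In section~\ref{se:cliques}, we restrict the infinite sets of axes in which all pairs have the same type. Combining Ramsey's theorem with positivity in this way is familiar from the study of equiangular lines \cite{BDKS18}. This is the only place where we need the Norton inequality, an axiom that has seen little use so far \cite{CR26}. It replaces the exclusion of affine planes in vertex operator algebras \cite{Mat05}.

Sections~\ref{se:even} and~\ref{se:three} rule out the generic types of even order and of order three. For $\ty{3A}$, we adapt Dietzmann's lemma to automorphisms of bounded displacement, in the spirit of \cite{Tro84}. For $\ty{3C}$, the key is an identity between the $\frac14$-eigenspaces of different axes, followed by a computation of the kind used for groups with triality \cite{Dor78}. We draw the conclusions in section~\ref{se:main}.

\begin{notation}
Maps act on the left. We write $|v|^2=(v,v)$, whereas $v^2$ is the square in the algebra. We fix a non-principal ultrafilter on $\mathbb N$. The phrase ``for almost all $j$'' and the symbol $\lim_j$ refer to this ultrafilter. Limits of vectors and of operators are weak limits.
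\end{notation}

\section{Majorana algebras}\label{se:maj}

In this section, we recall the definitions and the published results that we use.

\begin{definition}
Let $A$ be a real commutative algebra, of any dimension, with a positive definite symmetric bilinear form such that
\[ (uv,w)=(u,vw) \qquad\text{and}\qquad (u^2,v^2)\ge (uv,uv) \]
for all $u,v,w\in A$. The second condition is the \emph{Norton inequality}.
\begin{enumerate}[(i)]
\item An \emph{axis} is an idempotent $a$ of length $1$ such that $\ad_a$ is diagonalizable, its $1$-eigenspace is $\R a$, and its eigenspaces obey the Ising fusion law
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
* & 1 & 0 & \frac14 & \frac1{32}\\ \hline
1 & \{1\} & \emptyset & \{\frac14\} & \{\frac1{32}\}\\
0 & \emptyset & \{0\} & \{\frac14\} & \{\frac1{32}\}\\
\frac14 & \{\frac14\} & \{\frac14\} & \{1,0\} & \{\frac1{32}\}\\
\frac1{32} & \{\frac1{32}\} & \{\frac1{32}\} & \{\frac1{32}\} & \{1,0,\frac14\}
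\end{array}
\]
We call $A$ a \emph{Majorana algebra} if it is generated by axes.
\item The \emph{Miyamoto involution} $\tau_a$ is the isometric automorphism that negates the $\frac1{32}$-eigenspace and fixes the other eigenspaces. We write $P_a$ for the orthogonal projection onto the $\frac14$-eigenspace.
\item For a set $Y$ of axes, we put $\Miy(Y)=\langle\tau_y\mid y\in Y\rangle$. The \emph{closure} $\cl(Y)$ is the union of the $\Miy(Y)$-orbits of the elements of $Y$.
\end{enumerate}
\end{definition}

Both $\tau_a$ and $P_a$ are polynomials in $\ad_a$, so they preserve each subalgebra containing $a$. We have $g\tau_ag^{-1}=\tau_{ga}$ for each isometric automorphism $g$, so $\Miy(\cl(Y))=\Miy(Y)$. For all $v\in A$,
\begin{equation}\label{eq:ad}
av=(a,v)a+\tfrac14P_av+\tfrac1{64}(v-\tau_av).
\end{equation}
In particular, $\ad_a$ is a bounded operator and
\begin{equation}\label{eq:move}
|v-\tau_av|^2\le 128\,(av,v)=128\,(a,v^2).
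\end{equation}

Given distinct axes $a_0,a_1$, define $a_i$ for $i\in\mathbb Z$ by $\tau_{a_i}a_j=a_{2i-j}$. Thus $a_2=\tau_{a_1}a_0$.

\begin{theorem}[Norton--Sakuma theorem, {\cite{IPSS10}}]\label{thm:NS}
The subalgebra generated by $a_0$ and $a_1$ is one of the following eight algebras, called the \emph{type} of the pair. The number $n$ in the name is the period of the sequence $(a_i)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
 & \ty{2A}&\ty{2B}&\ty{3A}&\ty{3C}&\ty{4A}&\ty{4B}&\ty{5A}&\ty{6A}\\ \hline
256\,(a_0,a_1) & 32&0&13&4&8&4&6&5\\
256\,(a_0,a_2) & 256&256&13&4&0&32&6&13
\end{array}
\]
\begin{enumerate}[\rm (i)]
\item In type $\ty{2B}$, $a_0a_1=0$. In type $\ty{2A}$, $a_0a_1=\frac18(a_0+a_1-z)$ for an idempotent $z=:a_0\circ a_1$, and the product and the form are symmetric in $a_0,a_1,z$.
\item In type $\ty{3C}$, $a_0a_1=\frac1{64}(a_0+a_1-a_2)$ and $P_{a_0}a_1=0$.
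\item In type $\ty{3A}$, there is an idempotent $u=u(a_0,a_1)$, the same for any two of the three axes, with $|u|^2=\frac85$ and $(u,a_i)=\frac14$. With $s=a_1+a_2$, the vectors $u-\frac{10}{27}a_0+\frac{32}{27}s$ and $u-\frac8{45}a_0-\frac{32}{45}s$ are eigenvectors of $\ad_{a_0}$ for $0$ and $\frac14$, respectively.
\item In type $\ty{4B}$, the pairs $a_0,a_2$ and $a_1,a_3$ have type $\ty{2A}$, and $a_0\circ a_2=a_1\circ a_3$.
\item In type $\ty{6A}$, the pairs $a_i,a_{i+3}$ have type $\ty{2A}$, and the pairs $a_i,a_{i+2}$ have type $\ty{3A}$, with $u(a_0,a_2)=u(a_1,a_3)$.
\end{enumerate}
\end{theorem}

Since $\tau_{a_i}=(\tau_{a_1}\tau_{a_0})^i\tau_{a_0}$, we have $(\tau_{a_1}\tau_{a_0})^n=1$. If $n=3$, then $\tau_{a_0}a_1=\tau_{a_1}a_0$. Notice that the inner product determines the type, except that it does not separate $\ty{3C}$ from $\ty{4B}$. We do not assume that $a_0\circ a_1$ is an axis of $A$.

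\begin{lemma}\label{le:k}
Let $a_0,a_1$ have type $\ty{2A}$, $\ty{4A}$ or $\ty{5A}$, and let $\beta=P_{a_0}a_1$. Then $\Span\{a_0,\beta,\beta^2\}$ contains the vector $k$ given, respectively, by
\[ a_1,\qquad 7(a_0+a_2)+8(a_1+a_3),\qquad a_0+a_1+a_2+a_3+a_4 . \]
\end{lemma}
\begin{proof}
We use the multiplication tables of \cite{IPSS10}, with the additional basis vectors $v$ of $\ty{4A}$ and $w$ of $\ty{5A}$. In type $\ty{2A}$, we have $2\beta=a_1-z$ and $16\beta^2=a_0+3(a_1+z)$. In type $\ty{4A}$, $\beta$ is a non-zero multiple of
\[ \beta'=v-\tfrac13(a_0+a_2)-\tfrac23(a_1+a_3), \qquad\text{where}\quad 6\beta'^2=v+2\textstyle\sum_i a_i, \]
so $k=18\beta'^2-3\beta'$. In type $\ty{5A}$, $\beta$ is a non-zero multiple of
\[ \beta'=w+\tfrac1{128}(a_1-a_2-a_3+a_4), \qquad\text{where}\quad 2^{16}\beta'^2=5a_0+24\textstyle\sum_i a_i. \qedhere \]
\end{proof}

We need three results from group theory. By \emph{Dietzmann's lemma}, a finite conjugation-invariant set of elements of finite order generates a finite group. By \emph{Schmidt's theorem}, an extension of a locally finite group by a locally finite group is locally finite. Both can be found in \cite[Chapter 14]{Rob96}. The third is the following.

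\begin{theorem}[{\cite{CH95}}]\label{thm:CH}
A group generated by a conjugation-invariant set of involutions whose pairwise products have order at most $3$ is locally finite.
\end{theorem}

\begin{remark}\label{re:E}
The following group of order $54$ will appear twice (see, e.g., \cite{CH95}):
\[ E=\langle t_1,t_2,t_3\mid t_i^2,\ (t_it_j)^3,\ (t_1t_2t_1t_3)^3\rangle\cong 3^{1+2}{:}2 . \]
Its center $Z$ has order $3$, and $E/Z$ is the group of maps $x\mapsto\pm x+c$ of $\mathbb F_3^2$. The nine involutions of $E$ correspond to the points of this plane. If $t,t',t''$ are not collinear, then $(tt't'')^2$ generates $Z$. The centralizer of an involution $t$ is $\langle t\rangle\times Z$. The subgroup $E'$ of index $2$ consists of $Z$ and of the $24$ products of two distinct involutions. The cube of each element outside $E'$ is an involution.
\end{remark}

\section{Limits of axes}\label{se:limits}

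Let $A$ be a finitely generated Majorana algebra and let $H$ be its Hilbert space completion. Then $H$ is separable, so its unit ball is compact and metrizable in the weak topology. For a set $D$ of axes, we write $\Dbar$ for its weak closure, and we call the elements of $\Dbar\setminus D$ \emph{limit vectors}.

Inner products are separately weakly continuous. Hence all inner products of elements of $\Dbar$ lie in the finite set
\[ V=\tfrac1{256}\{0,4,5,6,8,13,32,256\}, \]
and a convergent sequence of such inner products is eventually constant. We will use the following consequences without further comment.
\begin{itemize}
\item If $\lim_j y_j=r$ with $y_j,r\in\Dbar$ and $|y_j|=|r|$, then $y_j=r$ for almost all $j$. In particular, every infinite subset of $D$ accumulates at a limit vector.
\item Each limit vector $r$ is the limit of a sequence of distinct axes $y_i\in D$ with $(y_i,y_j)=(y_i,r)=|r|^2$ for all $i\ne j$. Such a sequence can be extracted from any sequence in $D$ converging to $r$.
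\end{itemize}

\begin{definition}
Let $F$ be a finite set of axes and $D=\cl(F)$. A \emph{generic limit} of $D$ is a limit vector $p\in\Dbar$ that is fixed by $\Miy(F)$ and satisfies $(y,p)=|p|^2$ for all $y\in D$.
\end{definition}

\begin{proposition}\label{pr:generic}
Let $X$ be a finite set of axes such that $\Miy(X)$ is infinite. Then there is a finite set $F\subseteq\cl(X)$ such that $\cl(F)$ has a generic limit.
\end{proposition}
\begin{proof}
Let $Y\subseteq\cl(X)$ be finite and let $G=\Miy(Y)$. For each of the finitely many $G$-orbits $O\subseteq\cl(Y)$, choose a shortest vector in $\overline O$. Its $G$-orbit is finite, since otherwise that orbit would accumulate at a shorter vector. Hence $G$ has a normal subgroup $G_0$ of finite index such that, for each $G_0$-orbit $C\subseteq\cl(Y)$, the set $\overline C$ contains a $G_0$-fixed vector $p_C$. We fix such a $G_0$ for each $Y$, and we call the pairs $(C,p_C)$ the \emph{pieces} of $Y$.

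Let $y\in C$. We have $(y,v)=(p_C,v)$ for every $G_0$-fixed vector $v$. So $p_C$ is the projection of $y$ onto the $G_0$-fixed vectors, and $(y,p_C)=|p_C|^2$. Since $\tau_y$ normalizes $G_0$ and fixes $y$, it preserves $C$ and fixes $p_C$.

Call a piece \emph{large} if $\Miy(C)$ is not locally finite. We claim that $Y$ has a large piece if $G$ is infinite. Suppose not. The finitely many groups $\Miy(C)\cap G_0$ are then locally finite and normal in $G_0$, and $G$ permutes them. By Schmidt's theorem, their product $N$ is a locally finite normal subgroup of $G$. Each $\Miy(C)$ has finite image in $G/N$, so $G/N$ is finite by Dietzmann's lemma. Hence the finitely generated group $G$ is locally finite, a contradiction.

Among the large pieces of all finite subsets of $\cl(X)$, choose $(C,p)$ with $|p|$ maximal. Choose a finite set $F\subseteq C$ with $\Miy(F)$ infinite. Then $\cl(F)\subseteq C$, the group $\Miy(F)$ fixes $p$, and $(y,p)=|p|^2$ for all $y\in\cl(F)$. Let $(C',p')$ be a large piece of $F$. Then $(p',p)=|p|^2$ and $|p'|\le|p|$, so $p'=p$. Thus $p$ lies in the weak closure of $\cl(F)$. It is not an axis, since otherwise $\cl(F)=\{p\}$.
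\end{proof}

\begin{notation}\label{no:F}
Until the end of section~\ref{se:three}, $A$ is generated by a finite set $F$ of axes, $D=\cl(F)$ and $G=\Miy(F)$. We write $H_D$ for the closed span of $D$, and $\mathcal S$ for the closure of $G$ in the weak operator topology on $H$. The set $\mathcal S$ is closed under products and adjoints, and its elements preserve $\Dbar$ and $H_D$.
\end{notation}

\begin{lemma}\label{le:pi}
Let $S\in\mathcal S$. Then $SS^*S=S$ on $H_D$. In particular, if $S$ is self-adjoint, then each $a\in D$ is an orthogonal sum $a_++a_-+a_\circ$ of eigenvectors of $S$ for $1$, $-1$ and $0$, and
\[ (Sa,a)=|a_+|^2-|a_-|^2,\qquad |Sa|^2=|a_+|^2+|a_-|^2 . \]
Hence $(Sa,a)\le|Sa|^2$, and in case of equality $S$ fixes $Sa$.
\end{lemma}
\begin{proof}
The operator $R=S^*S\in\mathcal S$ is a positive contraction. For $a\in D$, the numbers $(R^na,a)$ lie in $V$ and do not increase, so they are eventually constant. By the spectral theorem, $R^2a=Ra$. Hence $|S(Ra-a)|^2=(R^2a-Ra,Ra-a)=0$.
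\end{proof}

The next result is where finite generation is used most strongly. It depends on the following theorem. Recall that the matrix coefficients of the unitary representations of a discrete group $G$ form an algebra $B(G)$ of functions on $G$.

\begin{theorem}[{\cite{Hos86}}]\label{thm:Host}
The indicator function of a subset of $G$ lies in $B(G)$ if and only if the subset is a finite Boolean combination of cosets of subgroups.
\end{theorem}

\begin{proposition}\label{pr:null}
Let $(u_j)$ be a bounded sequence of idempotents of $A$ that converges weakly to $0$. Then $\sup_{y\in D}|(u_j,y)|\to0$.
\end{proposition}
\begin{proof}
Consider the positive contraction $M=\frac12+\frac1{2|F|}\sum_{a\in F}\tau_a$. Its powers converge strongly to the projection $Q$ onto the $G$-fixed vectors. We first show that
\begin{equation}\label{eq:unif}
\sup_{y\in D}|M^ny-Qy|\to0\qquad(n\to\infty).
\end{equation}
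It suffices to treat one orbit $Gx$. The function $\varphi(g)=(gx,x)$ lies in $B(G)$ and takes finitely many values, so the indicator functions of its level sets are polynomials in $\varphi$. By Theorem~\ref{thm:Host}, $\varphi$ is a finite linear combination $\sum_i c_i\mathbf 1_{g_iK_i}$, for certain subgroups $K_i$. For $y=hx$, this gives
\[ (M^{n}y,y)=\sum_i c_i\,\bigl(M^{n}\delta_{hK_i},\delta_{hg_iK_i}\bigr), \]
where $M$ acts on $\ell^2(G/K_i)$ on the right-hand side.

If $K_i$ has finite index, then the $i$-th inner product tends to $1/[G:K_i]$, uniformly in $h$. Otherwise, let $f=M^n\delta_{hK_i}$. This is a non-negative function with sum $1$, and $(f,(1-M)f)\le\max_{0\le t\le1}t^{2n}(1-t)\le\frac1{2n}$. Hence the values of $f$ at neighbors in the Schreier graph differ by at most $\varepsilon_n=(2|F|/n)^{1/2}$. The graph is infinite and connected, so each vertex starts a simple path of any length $L$, and therefore $\max f\le 1/L+L\varepsilon_n$. So the $i$-th inner product tends to $0$, uniformly in $h$. Thus $(M^ny,y)$ converges uniformly, necessarily to $|Qy|^2$. Since $|M^ny-Qy|^2=(M^{2n}y,y)-|Qy|^2$, this proves \eqref{eq:unif}.

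By \eqref{eq:move}, $|u_j-\tau_au_j|^2\le128(a,u_j)\to0$ for each $a\in F$. Hence $|u_j-M^nu_j|\to0$ for each fixed $n$. Now write
\[ (u_j,y)=(u_j-M^nu_j,y)+(u_j,M^ny-Qy)+(u_j,Qy). \]
The middle term is uniformly small for large $n$, by \eqref{eq:unif}. For fixed $n$, the other two terms tend to $0$ uniformly in $y$, because $Qy$ takes only finitely many values.
\end{proof}

\section{Cliques}\label{se:cliques}

A \emph{clique} of a given type is a subset of $D$ in which all pairs have this type. We show that cliques of commuting axes are small, and we obtain a rigidity property of infinite $\ty{3A}$-cliques.

\begin{proposition}\label{pr:cliques}
The cliques of type $\ty{2B}$ and of type $\ty{2A}$ have bounded size. Consequently, every limit vector $r$ satisfies $0<|r|^2\le\frac{13}{256}$.
\end{proposition}
\begin{proof}
Consider orthonormal sets of idempotents, each having inner product at least $\frac18$ with some axis in $D$. These sets have bounded size. Otherwise, Bessel's inequality would allow us to select from them a sequence converging weakly to $0$, contrary to Proposition~\ref{pr:null}. This settles type $\ty{2B}$.

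Let $y_1,\dots,y_m$ be a $\ty{2A}$-clique and let $B$ be the subalgebra that it generates. Each $\tau_{y_i}$ is trivial on $B$. By the fusion law, $\sigma_{y_i}=1-2P_{y_i}$ is then an isometric automorphism of $B$. Let $Y$ be the set of images of the $y_i$ under the group generated by these maps. Each $y\in Y$ is an axis of $B$ with trivial Miyamoto involution, so it has its own map $\sigma_y$. Any two elements of $Y$ have type $\ty{2B}$ or $\ty{2A}$. In the second case, $\sigma_yy'=\sigma_{y'}y=y\circ y'$ and $(\sigma_y\sigma_{y'})^3=1$.

For distinct $i,j,k$, the number $\delta=(y_i\circ y_j,y_k)$ is symmetric in the indices and lies in $\{0,\frac18,1\}$. By Ramsey's theorem, it suffices to bound $m$ when $\delta$ is constant. If $\delta=1$, then $m\le3$. If $\delta=0$, then $z_i=y_{2i-1}\circ y_{2i}$ is fixed by $\sigma_{y_k}$ for $k\ne2i-1,2i$. So the $z_i$ are orthonormal idempotents with $(z_i,y_{2i})=\frac18$, and $m$ is bounded by the first paragraph.

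Suppose that $\delta=\frac18$ and that $m$ is large. The maps $\sigma_i=\sigma_{y_i}$ with $i\le3$ define an action on $B$ of the group $E$ from Remark~\ref{re:E}. Both $\sigma_2\sigma_1\sigma_3$ and its inverse map $y_1$ to $y_2\circ y_3$, so the center of $E$ fixes $y_1$. Hence the orbit $\Pi=Ey_1$ is indexed by the nine involutions of $E$. The inner product of $y_1$ with each of $y_2$, $y_3$, $\sigma_2y_3$ and $\sigma_2\sigma_1y_3$ is $\frac18$, and these points represent the four lines through $y_1$. So $\Pi$ consists of nine axes of $B$, pairwise of type $\ty{2A}$, and $e=\frac12\sum_{y\in\Pi}y$ is an idempotent.

Let $q$ be the average of $y_4,\dots,y_m$. For $i\le 3$, we have $(\sigma_iq,q)=\frac18$, while $|q|^2=\frac18+\frac7{8(m-3)}$. So $|\sigma_iq-q|\to0$ as $m\to\infty$, and hence $(y,q)\to\frac18$ for each $y\in\Pi$. Therefore some $w=y_k$ has type $\ty{2A}$ with all nine points of $\Pi$. Put
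\[ \xi=\sum_{g\in E'}gw-\sum_{g\in E\setminus E'}gw . \]
For distinct $y,y'\in\Pi$, we have $(\sigma_y\sigma_{y'}w,w)=(\sigma_wy',\sigma_wy)=\frac18$. No element outside $E'$ fixes $w$, because its cube does not. Hence
\[ (\xi,w)\ge1+\tfrac{24}8-\tfrac{27}8>0, \]
so $\xi\neq0$. Each $\sigma_y$ with $y\in\Pi$ negates $\xi$, so $y\xi=\frac14\xi$ and $e\xi=\frac98\xi$. The Norton inequality $(e^2,\xi^2)\ge(e\xi,e\xi)$ now reads $\frac98\ge\frac{81}{64}$, which is false.

The last statement follows, since a limit vector with $|r|^2=0$ or $\frac18$ gives an infinite clique of type $\ty{2B}$ or $\ty{2A}$.
\end{proof}

\begin{lemma}\label{le:6A}
Let $a,y_j\in D$ be such that each pair $a,y_j$ has type $\ty{6A}$, and suppose that $r=\lim_jy_j$ satisfies $|r|^2=\frac5{256}$. Then $\tau_{y_j}a$ depends on $j$.
\end{lemma}
\begin{proof}
Otherwise $u=u(a,\tau_{y_j}a)$ does not depend on $j$. By Theorem~\ref{thm:NS}(v), $(u,y_j)=\frac14$, so $\frac1{16}=(u,r)^2\le\frac85\cdot\frac5{256}=\frac1{32}$, a contradiction.
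\end{proof}

\begin{proposition}\label{pr:star}
Let $q$ be a limit vector with $|q|^2=\frac{13}{256}$. Then $q$ is the limit of a $\ty{3A}$-clique $(y_i)$ such that $(y_i,q)=|q|^2$ and $\tau_{y_i}q=q$ for all $i$.
\end{proposition}
\begin{proof}
Choose a $\ty{3A}$-clique $(y_i)$ converging to $q$ with $(y_i,q)=|q|^2$, and write $\tau_i=\tau_{y_i}$. If the statement fails, then we may assume that $q_i:=\tau_iq\ne q$ for all $i$.

Let $S=\lim_j\tau_j$. Then $Sy_i=\lim_j\tau_iy_j=q_i$, so $(Sy_i,y_i)=|Sy_i|^2$. By Lemma~\ref{le:pi}, $Sq_i=q_i$, so $\tau_jq_i=q_i$ for almost all $j$. Passing to a subsequence, we may assume this for all $j>i$. Then also $\tau_iq_j=\tau_j\tau_i\tau_j\tau_iq=q_j$. Thus the vectors $q,q_1,q_2,\dots$ are distinct, and $\tau_i$ acts on them as the transposition $(q\ q_i)$.

For $i<j$, let $B_{ij}=\{y\in D\mid (y,q_i)=(y,q_j)=\frac{13}{256}\}$. This set is finite: by Proposition~\ref{pr:cliques} and the Cauchy--Schwarz inequality, a limit vector of $B_{ij}$ would equal both $q_i$ and $q_j$. The sets $B_{ij}$ are conjugate, so they have the same size. The axis $y_{ij}=\tau_iy_j=\tau_jy_i$ lies in $B_{ij}$, and its Miyamoto involution $\tau_{ij}$ acts as the transposition $(q_i\ q_j)$. Hence, for $i<j<k<l$,
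\[ y'_{ij}:=\tau_{kl}y_{ij}\in B_{ij}\qquad\text{and}\qquad y''_{kl}:=\tau_{ij}y_{kl}\in B_{kl}. \]
Number the elements of each $B_{ij}$ and apply Ramsey's theorem to the quadruples of indices. After passing to a subsequence, the type of the pair $y_{ij},y_{kl}$ is constant, $y'_{ij}$ does not depend on $k,l$, and $y''_{kl}$ does not depend on $i,j$. The element
\[ \zeta=(\tau_{ij}\tau_{kl})^2=\tau_{ij}\tau_{y'_{ij}}=\tau_{y''_{kl}}\tau_{kl} \]
is then independent of all four indices, and it is inverted by every $\tau_{ij}$.

Let $a=y_{12}$ and $a'=y'_{12}$. The axes $y_{1k}$ converge to $q_1$, so for large $k$ the axis $y=y_{1k}$ has type $\ty{3A}$ with both $a$ and $a'$. Now $\tau_a\tau_y$ commutes with $\zeta$, and $\tau_{a'}\tau_y=\zeta^{-1}\tau_a\tau_y$. Both products have order dividing $3$, so $\zeta^3=1$.

Consider the infinite clique $y_{12},y_{34},y_{56},\dots$, and let $n$ be the period of its type. All its later members map $a$ to $a'$. If $n$ is odd, then $a_0$ and $a_2$ determine $a_1$, so this is impossible. Proposition~\ref{pr:cliques} excludes $n=2$ and Lemma~\ref{le:6A} excludes $n=6$. If $n=4$, then $a\ne a'$ and $\zeta^2=1$. So $\zeta=1$ and $\tau_a=\tau_{a'}$. But then $\tau_ya=\tau_ay=\tau_{a'}y=\tau_ya'$, a contradiction.
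\end{proof}

\section{Generic types of even order}\label{se:even}

In this section and the next, we assume that $D$ has a generic limit $p$, and we put $\gamma=|p|^2$. By Proposition~\ref{pr:cliques},
\begin{equation}\label{eq:gamma}
256\,\gamma\in\{4,5,6,8,13\}.
\end{equation}
We fix a sequence $(x_j)$ of distinct axes in $D$ converging to $p$. For each $a\in D$, we then have $(a,x_j)=\gamma$ for all large $j$.

The operator $T=\lim_j\tau_{x_j}\in\mathcal S$ is self-adjoint and fixes $p$. For $a\in D$, the number $(Ta,a)$ can be read off from the last row of the table in Theorem~\ref{thm:NS}. By Proposition~\ref{pr:cliques},
\begin{equation}\label{eq:const}
\text{if } |Ta|^2>\tfrac{13}{256}, \text{ then } \tau_{x_j}a=Ta \text{ for almost all } j .
\end{equation}

\begin{proposition}\label{pr:4A}
We have $\gamma\ne\frac8{256}$.
\end{proposition}
\begin{proof}
Otherwise $a,x_j$ has type $\ty{4A}$ for large $j$, so $(Ta,a)=0$ for each $a\in D$. In the notation of Lemma~\ref{le:pi}, $|a_-|^2=|a_+|^2\ge(a,p)^2/|p|^2=\gamma$. Hence $|Ta|^2\ge\frac{16}{256}$. By \eqref{eq:const}, almost all $\tau_{x_j}$ agree on the finite generating set $F$, so they are equal to one automorphism. This automorphism fixes almost all $x_i$. But $\tau_{x_j}x_i\neq x_i$ if $j$ is much larger than $i$.
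\end{proof}

\begin{proposition}\label{pr:4B}
If $\gamma=\frac4{256}$ and $a\in D$, then $a,x_j$ has type $\ty{3C}$ for almost all $j$.
\end{proposition}
\begin{proof}
Otherwise the type is $\ty{4B}$ for almost all $j$. Then $|Ta|^2\ge(Ta,a)=\frac18$. By \eqref{eq:const}, we may pass to a subsequence on which $\tau_{x_j}a$ is a fixed axis $a'$. By Theorem~\ref{thm:NS}(iv), $z=a\circ a'$ equals $x_j\circ\tau_ax_j$ for all $j$. So $(z,p)=\frac18=|z|\,|p|$, and hence $p=\frac18z$.

The subalgebra spanned by $x_j$, $\tau_ax_j$ and $z$ has identity $\frac45(x_j+\tau_ax_j+z)$. Therefore $u_j=\frac45(x_j+\tau_ax_j)-\frac15z$ is an idempotent, with $(u_j,x_j)=\frac78$. But $(u_j)$ converges to $\frac85p-\frac15z=0$, contrary to Proposition~\ref{pr:null}.
\end{proof}

\begin{proposition}\label{pr:6A}
We have $\gamma\ne\frac5{256}$.
\end{proposition}
\begin{proof}
Otherwise $a,x_j$ has type $\ty{6A}$ for large $j$, so $(Ta,a)=\frac{13}{256}$ for each $a\in D$. Fix $a$ and let $q=Ta$. By Lemma~\ref{le:6A} and \eqref{eq:const}, $|q|^2\le\frac{13}{256}$. Lemma~\ref{le:pi} gives $|q|^2=\frac{13}{256}$ and $Tq=q$. For almost all $j$, we therefore have $\tau_{x_j}q=q$, as well as $(x_j,q)=(p,q)=\frac5{256}$.

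Let $Y=\{y\in D\mid(y,q)=\frac{13}{256}\}$. We claim that, for these $j$, the number of elements of $Y$ having type $\ty{2A}$ with $x_j$ is bounded by a constant $N$. By Ramsey's theorem and Proposition~\ref{pr:cliques}, it suffices to bound the size $m$ of a set $K$ of such elements with mutual inner products at most $\frac{13}{256}$. The vector $v=\sum_{y\in K}(y-q)$ satisfies $|v|^2\le m$ and $(x_j,v)=\frac{27}{256}m$, so indeed $m\le(256/27)^2$.

Choose $(y_i)$ as in Proposition~\ref{pr:star}. For each $i$ and almost all $j$, the pair $y_i,x_j$ has type $\ty{6A}$. Put $k_{ij}=\tau_{y_i}\tau_{x_j}y_i$. This is the axis $a_4$ in the sequence starting with $a_0=y_i$ and $a_1=x_j$, so it has type $\ty{2A}$ with $x_j$. It lies in $Y$, because both involutions fix $q$. Call $i$ and $i'$ equivalent if $k_{ij}=k_{i'j}$ for almost all $j$. By the claim, there are at most $N$ classes, so we may assume that all indices are equivalent. Write $k_j=k_{1j}$ and $\zeta_j=\tau_{x_j}\tau_{k_j}$. Since $\tau_{a_1}a_0=\tau_{a_4}a_0$ in type $\ty{6A}$, each $y_i$ is fixed by almost all $\zeta_j$.

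Let $y=y_1$, and let $c_j$ be the axis $a_3$ in the sequence starting with $a_0=y$ and $a_1=x_j$. Then $c_j\ne y$ and $\tau_{c_j}=\tau_y\zeta_j$. Moreover $(c_j,x_j)=\frac{13}{256}\ne\gamma$, so $r=\lim_jc_j$ is not an axis. Hence $|r|^2\le\frac{13}{256}$.

Fix $i>1$. For almost all $j$, we have $\tau_{c_j}y_i=\tau_yy_i$, and this axis has type $\ty{3A}$ with $y_i$. So the pair $y_i,c_j$ has type $\ty{3A}$ or $\ty{6A}$. In the first case $c_j=y$, which is false. Hence the type is $\ty{6A}$, and the idempotent $u_i=u(y_i,\tau_yy_i)=u(y,y_i)$ satisfies $(u_i,c_j)=\frac14$. Thus
\[ (u_i,r)=\tfrac14\qquad\text{for all } i>1. \]

Let $P^0_y$ be the projection onto the $0$-eigenspace of $\ad_y$, and let $s_i=y_i+\tau_yy_i$. The eigenvectors in Theorem~\ref{thm:NS}(iii) show that
\[ u_i=\tfrac14y+\tfrac{32}{45}P^0_ys_i-\tfrac{32}{27}P_ys_i . \]
Since $(s_i)$ converges to $2q$, the sequence $(u_i)$ converges to a vector $u$ with
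\[ |u|^2\le\tfrac1{16}+\bigl(\tfrac{64}{27}\bigr)^2\cdot\tfrac{13}{256}<\tfrac12 . \]
Now $\frac1{16}=(u,r)^2<\frac12\cdot\frac{13}{256}$, a contradiction.
\end{proof}

\section{Generic types of order three}\label{se:three}

We keep the assumptions of section~\ref{se:even}. In both remaining cases of order three, we will end up with a $3$-transposition group, for quite different reasons.

\begin{proposition}\label{pr:3A}
We have $\gamma\ne\frac{13}{256}$.
\end{proposition}
\begin{proof}
Suppose that $\gamma=\frac{13}{256}$. Every limit vector $r$ satisfies $(r,p)=|p|^2\ge|r|^2$, so $r=p$. Join two distinct axes in $D$ by an edge if their type is not $\ty{3A}$. This graph is $G$-invariant. It is locally finite, because an infinite set of neighbors of an axis cannot accumulate at $p$. Let $d$ be its path metric.

Let $\Sigma$ be the set of all products $\tau_a\tau_c$ with $a,c$ adjacent. It is closed under conjugation and inversion, and its elements have order at most $6$. We claim that they move each $x\in D$ by at most $5$. Indeed, $d(x,\tau_a\tau_cx)=d(\tau_ax,\tau_cx)$. If $x$ has type $\ty{3A}$ with both $a$ and $c$, then this equals $d(\tau_xa,\tau_xc)=1$. Otherwise $x$ is within distance $2$ of both $a$ and $c$, and the distance is at most $2+1+2$.

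Next, we show that the orbit of $a\in D$ under $\langle\Sigma\rangle$ is finite. Call two elements of $\Sigma$ equivalent if they agree on the ball of radius $25$ around $a$. The number $N$ of classes is finite. A word in $\Sigma$ of length greater than $5N$ contains six equivalent letters. Let $h$ be one of them and let $n\le6$ be its order. Move $n$ of these letters to the right end of the word, conjugating the other letters as needed. Their product maps $a$ to $h^na=a$, so they can be deleted without changing the image of $a$. Hence the orbit lies in the ball of radius $25N$.

If $c$ lies in the connected component of $a$, then $\tau_c\tau_a\in\langle\Sigma\rangle$. If moreover $c$ has type $\ty{3A}$ with $a$, then $\tau_c\tau_aa=\tau_ac$. So the components are finite.

Write $[a]$ for the component of $a$. The involution $\tau_a$ fixes $[a]$, and $\tau_a[c]=\tau_c[a]$ whenever $[c]\ne[a]$. Hence the action of $\tau_a$ on the set of components depends only on $[a]$, and each $(\tau_a\tau_c)^3$ acts trivially. By Theorem~\ref{thm:CH}, $G$ induces a finite group on this set. As $G$ has finitely many orbits on $D$, there are finitely many components. So $D$ is finite, a contradiction.
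\end{proof}

For type $\ty{3C}$, limit vectors other than $p$ may exist, and we need the multiplication of the algebra. The following identity holds in every Majorana algebra.

\begin{lemma}\label{le:iso}
Let $a,b,x$ be axes such that $x$ has type $\ty{3C}$ with each of $a$, $b$ and $\tau_ab$. Let $\theta$ be the Miyamoto involution of the axis $e=\tau_xa$, so that $\theta$ interchanges $a$ and $x$. Then
\[ P_xP_ab=\tfrac1{16}\,\theta P_ab . \]
\end{lemma}
\begin{proof}
The projection $P_x$ annihilates $a$, $e$, $b$ and $\tau_ab$. By \eqref{eq:ad}, we get $P_x(ab)=\frac14P_xP_ab$.

On the other hand, $a+e-\frac1{32}x$ is a $0$-eigenvector of $\ad_x$. Since $P_xb=0$, the fusion law shows that $P_x$ annihilates its product with $b$. It also annihilates $xb$, so $P_x(ab)=-P_x(eb)$. The pair $e,b$ is the image of the pair $x,\tau_ab$ under $\tau_a$. So it has type $\ty{3C}$, and $eb=\frac1{64}(e+b-\theta b)$. Hence $P_x(ab)=\frac1{64}P_x\theta b=\frac1{64}\theta P_ab$.
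\end{proof}

Now assume that $\gamma=\frac4{256}$ and fix $a\in D$. By Proposition~\ref{pr:4B}, the following make sense for almost all $i$ and then for almost all $j$. Let $\theta_i$ and $\theta_{ij}$ be the Miyamoto involutions of $\tau_{x_i}a$ and $\tau_{x_j}x_i$, respectively, and let
\[ g_{ij}=\theta_j\theta_{ij}\theta_i . \]
The three factors map $a\mapsto x_i\mapsto x_j\mapsto a$, so $g_{ij}$ fixes $a$.

\begin{lemma}\label{le:hol}
For each $v\in W:=P_a(\Span D)$, we have $\lim_i\lim_j|g_{ij}v-v|=0$.
\end{lemma}
\begin{proof}
Let $v,v'\in W$. By Lemma~\ref{le:iso}, $P_{x_i}v=\frac1{16}\theta_iv$ for almost all $i$. Since $\theta_iv$ lies in $P_{x_i}(\Span D)$, the same lemma gives $P_{x_j}\theta_iv=\frac1{16}\theta_{ij}\theta_iv$ for almost all $j$. Therefore
\[ (v,\theta_iv)=\tfrac1{16}|v|^2\qquad\text{and}\qquad(\theta_iv,\theta_jv')=\tfrac1{16}(g_{ij}v,v'). \]
Put $S=\lim_i\theta_i$ and $C=\lim_i\lim_jg_{ij}$. In the limit, we obtain
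\[ (v,Sv)=\tfrac1{16}|v|^2\qquad\text{and}\qquad(Sv,Sv')=\tfrac1{16}(Cv,v'). \]
The first equation implies $|Sv|\ge\frac1{16}|v|$. By the second, $(Cv,v')$ is symmetric in $v,v'$, and $(Cv,v)\ge\frac1{16}|v|^2$.

The operators $C$ and $C^*$ commute with $P_a$ and preserve $H_D$, so they preserve the closure of $W$. On this closure, $C$ is self-adjoint and $C\ge\frac1{16}$. By Lemma~\ref{le:pi}, $CC^*C=C$ on $H_D$, hence also on $P_aH_D$. So $C^3=C$ on $W$, and therefore $C=1$ on $W$. The lemma follows, since $|g_{ij}v-v|^2=2|v|^2-2(g_{ij}v,v)$.
\end{proof}

\begin{proposition}\label{pr:3C}
We have $\gamma\ne\frac4{256}$.
\end{proposition}
\begin{proof}
Suppose that $\gamma=\frac4{256}$. We will show that $D$ contains no pair of type $\ty{2A}$, $\ty{4A}$ or $\ty{5A}$. Then it contains no pair of type $\ty{4B}$ or $\ty{6A}$ either, by Theorem~\ref{thm:NS}. So $G$ is finite by Theorem~\ref{thm:CH}, which is a contradiction.

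Assume that $a_0=a$ and $a_1\in D$ have one of these three types, and let $\beta$ and $k$ be as in Lemma~\ref{le:k}. Put $c=a_2$ in type $\ty{4A}$, and $c=a_1$ in the other two types.

The operator $\ad_k$ is bounded, because $k$ is a linear combination of axes. By Lemma~\ref{le:hol}, $g_{ij}\beta$ tends to $\beta$ in norm, and so
\[ (g_{ij}(\beta^2),k)=(g_{ij}\beta,\,k\cdot g_{ij}\beta)\to(\beta,k\beta)=(\beta^2,k). \]
Since $k\in\Span\{a,\beta,\beta^2\}$, it follows that $\lim_i\lim_j(g_{ij}k,k)=|k|^2$. The numbers $(g_{ij}k,k)$ lie in a finite set. Hence $g_{ij}k=k$ for almost all $i$ and then almost all~$j$.

Choose such $i$ and $j$ so that, in addition, each of the axes
\begin{equation}\label{eq:eight}
x_i,\qquad\tau_ax_i,\qquad gx_j\quad(g\in\langle\tau_a,\tau_{x_i}\rangle)
\end{equation}
has type $\ty{3C}$ with each of $a$, $c$ and $\tau_ac$. This is possible by Proposition~\ref{pr:4B}. The involutions $\tau_a,\tau_{x_i},\tau_{x_j}$ then define an action of the group $E$ from Remark~\ref{re:E}. The eight involutions of $E$ other than $\tau_a$ act as the Miyamoto involutions of the axes \eqref{eq:eight}. The involutions $\theta_j,\theta_{ij},\theta_i$ correspond to non-collinear points, so $z=g_{ij}^2$ generates the image of the center $Z$.

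We claim that $z$ fixes $c$. We know that it fixes $a$ and $k$, which settles type $\ty{2A}$. In type $\ty{4A}$, the axes $a_0$ and $a_2$ are the only $y\in D$ with $(k,y)=\frac{15}2$, since $(k,y)\le\frac{30}8$ for $y\notin\{a_0,\dots,a_3\}$. So $z$ fixes $a_2$. In type $\ty{5A}$, the five axes $a_i$ are the only $y\in D$ with $(k,y)>1$, so $z$ permutes them. As $z^3=1$ and $z$ commutes with $\tau_a$, it fixes each of them. This proves the claim.

Thus $Z$ centralizes $h=\tau_a\tau_c$, and $E'/Z\cong\mathbb F_3^2$ acts on the set of $E'$-conjugates of $h$. Each non-trivial element of $E'/Z$ is represented by some $\rho=\tau_x\tau_a$, with $x$ as in \eqref{eq:eight}. The elements
\[ \rho,\qquad\rho h=\tau_x\tau_c,\qquad\rho h^{-1}=\tau_x\tau_{\tau_ac} \]
all have order $3$. Writing $h_n=\rho^nh\rho^{-n}$, we obtain $h_1h_2h_0=1=h_0h_2h_1$, so $h_1$ and $h_2$ commute. Conjugating by $\rho^{-1}$, we see that $h$ commutes with $h_1$. Hence all $E'$-conjugates of $h$ commute with each other.

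The relation $h_0h_1h_2=1$ says that the product of the conjugates of $h$ over any subgroup of order $3$ of $\mathbb F_3^2$ is trivial. Multiplying over the cosets of one such subgroup, we find that the product over all of $\mathbb F_3^2$ is trivial. Multiplying over the four subgroups instead gives $h^3$ times that product. Therefore $h^3=1$.

In type $\ty{5A}$, this is impossible, because $h$ permutes the five axes cyclically. In the other two types, $h^2=1$, so $\tau_a=\tau_c$. Then $\tau_{x_i}a=\tau_ax_i=\tau_cx_i=\tau_{x_i}c$, contradicting $a\neq c$.
\end{proof}

\section{Finiteness of the (universal) Miyamoto groups}\label{se:main}

We now put the pieces together.

\begin{theorem}\label{thm:main}
Let $A$ be a Majorana algebra generated by a finite set $X$ of axes, and assume that $\Miy(X)$ is infinite. Then $\cl(X)$ contains an infinite set of axes, any two of which generate an algebra of type $\ty{5A}$.

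More precisely, there are a finite set $F\subseteq\cl(X)$ and a sequence $(x_j)$ in $\cl(F)$ such that each axis in $\cl(F)$ has type $\ty{5A}$ with all but finitely many $x_j$.
\end{theorem}
\begin{proof}
By Proposition~\ref{pr:generic}, there is a finite set $F\subseteq\cl(X)$ such that $D=\cl(F)$ has a generic limit $p$. The subalgebra generated by $F$ is a Majorana algebra containing $D$, so we are in the situation of sections~\ref{se:even} and~\ref{se:three}. By \eqref{eq:gamma} and Propositions~\ref{pr:4A}, \ref{pr:6A}, \ref{pr:3A} and~\ref{pr:3C}, we have $|p|^2=\frac6{256}$. This inner product occurs only in type $\ty{5A}$. Any sequence in $D$ converging to $p$ therefore has the stated property, and a subsequence of it is a $\ty{5A}$-clique.
\end{proof}

The eigenspace decompositions of the axes in $\cl(X)$ make $A$ into a Miyamoto-closed decomposition algebra for the grading group $\mathbb Z/2\mathbb Z$, in the sense of \cite[Section 6]{DPSV20}. Its Miyamoto group is $\Miy(X)$.

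\begin{corollary}\label{co:fin}
Let $A$ be a Majorana algebra generated by a finite set $X$ of axes. Suppose that $\cl(X)$ contains no infinite $\ty{5A}$-clique. This holds, for instance, if no product of two Miyamoto involutions has order $5$. Then $\cl(X)$, the Miyamoto group and the universal Miyamoto group are finite.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, $\Miy(X)$ is finite, and hence so is $\cl(X)$. The universal Miyamoto group is generated by elements $t_a$ with $t_a^2=1$, one for each $a\in\cl(X)$, and $t_at_bt_a=t_{\tau_ab}$. So it is finite by Dietzmann's lemma.
\end{proof}

Let $\Gamma$ be a group generated by a conjugation-invariant set $I$ of involutions. A \emph{Majorana representation} of $(\Gamma,I)$ is an action of $\Gamma$ on a Majorana algebra, together with an injective equivariant map $t\mapsto a_t$ from $I$ to the set of axes, such that each $t\in I$ acts as $\tau_{a_t}$ \cite{Iva09}. We allow the algebra to be infinite-dimensional.

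\begin{corollary}
If $(\Gamma,I)$ has a Majorana representation and no product of two elements of $I$ has order $5$, then $\Gamma$ is locally finite. In particular, every $4$-transposition group with a Majorana representation is locally finite.
\end{corollary}
\begin{proof}
By injectivity, the period of the pair $a_s,a_t$ is the order of $st$, so type $\ty{5A}$ does not occur. Let $J\subseteq I$ be finite. By Corollary~\ref{co:fin}, the closure of $\{a_t\mid t\in J\}$ is finite. So the elements of $J$ have finitely many conjugates in $\langle J\rangle$, and $\langle J\rangle$ is finite by Dietzmann's lemma.
\end{proof}

\begin{remark}
We have not been able to exclude a generic limit with $|p|^2=\frac6{256}$, and we know no example of one. The argument of section~\ref{se:even} does not apply, because $(a_0,a_2)=(a_0,a_1)$ in type $\ty{5A}$. The arguments of section~\ref{se:three} depend on the relation $\tau_ab=\tau_ba$. By the proof of Theorem~\ref{thm:main}, excluding this one value would show that the Miyamoto group of every Majorana algebra is locally finite.
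\end{remark}

\begin{thebibliography}{GMMS25}

\bibitem[AM23]{AM23} V.~A. Afanasev and A.~S. Mamontov, \emph{On 3-generated 6-transposition groups}, preprint, 2023.

\bibitem[BDKS18]{BDKS18} I.~Balla, F.~Dr\"axler, P.~Keevash and B.~Sudakov, \emph{Equiangular lines and spherical codes in Euclidean space}, Invent. Math. \textbf{211} (2018), 179--212.

\bibitem[BIT18]{BIT18} I.~Ben Yaacov, T.~Ibarluc\'{\i}a and T.~Tsankov, \emph{Eberlein oligomorphic groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2181--2209.

\bibitem[CR26]{CR26} A.~Castillo-Ramirez, \emph{Fusion rules from the Norton inequality}, arXiv:2607.03237.

\bibitem[CH95]{CH95} H.~Cuypers and J.~I. Hall, \emph{The 3-transposition groups with trivial center}, J. Algebra \textbf{178} (1995), 149--193.

\bibitem[DPSV20]{DPSV20} T.~De Medts, S.~F. Peacock, S.~Shpectorov and M.~Van Couwenberghe, \emph{Decomposition algebras and axial algebras}, J. Algebra \textbf{556} (2020), 287--314.

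\bibitem[Dor78]{Dor78} S.~Doro, \emph{Simple Moufang loops}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 377--392.

\bibitem[GMMS25]{GMMS25} I.~Gorshkov, J.~McInroy, T.~Mudziiri Shumba and S.~Shpectorov, \emph{Automorphism groups of axial algebras}, J. Algebra \textbf{661} (2025); arXiv:2311.18538.

\bibitem[GS26]{GS26} I.~Gorshkov and S.~Shpectorov, \emph{Axial algebras: questions and conjectures}, arXiv:2606.30048.

\bibitem[Gri82]{Gri82} R.~L. Griess, Jr., \emph{The friendly giant}, Invent. Math. \textbf{69} (1982), 1--102.

\bibitem[HRS15a]{HRS15a} J.~I. Hall, F.~Rehren and S.~Shpectorov, \emph{Universal axial algebras and a theorem of Sakuma}, J. Algebra \textbf{421} (2015), 394--424.

\bibitem[HRS15b]{HRS15b} J.~I. Hall, F.~Rehren and S.~Shpectorov, \emph{Primitive axial algebras of Jordan type}, J. Algebra \textbf{437} (2015), 79--115.

\bibitem[Hos86]{Hos86} B.~Host, \emph{Le th\'eor\`eme des idempotents dans $B(G)$}, Bull. Soc. Math. France \textbf{114} (1986), 215--223.

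\bibitem[Iva09]{Iva09} A.~A. Ivanov, \emph{The Monster group and Majorana involutions}, Cambridge Tracts in Mathematics 176, Cambridge University Press, 2009.

\bibitem[IPSS10]{IPSS10} A.~A. Ivanov, D.~V. Pasechnik, \'A.~Seress and S.~Shpectorov, \emph{Majorana representations of the symmetric group of degree 4}, J. Algebra \textbf{324} (2010), 2432--2463.

\bibitem[KMS22]{KMS22} S.~M.~S. Khasraw, J.~McInroy and S.~Shpectorov, \emph{Enumerating 3-generated axial algebras of Monster type}, J. Pure Appl. Algebra \textbf{226} (2022), 106816.

\bibitem[Mat05]{Mat05} A.~Matsuo, \emph{3-transposition groups of symplectic type and vertex operator algebras}, J. Math. Soc. Japan \textbf{57} (2005), 639--649.

\bibitem[Miy96]{Miy96} M.~Miyamoto, \emph{Griess algebras and conformal vectors in vertex operator algebras}, J. Algebra \textbf{179} (1996), 523--548.

\bibitem[Rob96]{Rob96} D.~J.~S. Robinson, \emph{A course in the theory of groups}, second edition, Graduate Texts in Mathematics 80, Springer, 1996.

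\bibitem[Sak07]{Sak07} S.~Sakuma, \emph{6-transposition property of $\tau$-involutions of vertex operator algebras}, Int. Math. Res. Not. IMRN (2007), Art. ID rnm030.

\bibitem[Tro84]{Tro84} V.~I. Trofimov, \emph{Graphs with polynomial growth}, Mat. Sb. \textbf{123} (1984), 407--421.

\end{thebibliography}

\end{document}
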